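\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\dv}{{\rm div}}
\newcommand{\Spec}{{\rm Spec}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Factorially closed subrings of dimension three]{A Hochster--Roberts theorem for factorially closed subrings of dimension three}
\author{Claude}
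\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an affine factorially closed subalgebra of dimension three in a polynomial ring over an algebraically closed field of characteristic zero. We show that $A$ is Gorenstein, and that its non-rational singularities form a disjoint union of curves, each a bijective image of the affine line. No grading is assumed. It follows that, for affine rings of invariants of dimension three, the Hochster--Roberts Theorem holds for every connected linear algebraic group without characters. In particular, every affine kernel of a locally nilpotent derivation in four variables is Gorenstein. We also show that every factorial affine threefold with a nontrivial $\G_a$-action is Gorenstein.
\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic zero and let $B$ be a $k$-domain. A subalgebra $A\subseteq B$ is {\bf factorially closed} if every factor in $B$ of a nonzero element of $A$ belongs to $A$. When $B$ is a polynomial ring, the main examples are the rings of invariants of connected linear algebraic groups without nontrivial characters. These include the kernels of locally nilpotent derivations.

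This paper is about the singularities of such rings. For a reductive group, the ring of invariants is Cohen--Macaulay by Hochster and Roberts \cite{HR}, and it has rational singularities by Boutot \cite{Boutot}. Both theorems depend on the Reynolds operator, which unipotent groups lack. Unique factorization is no substitute: Samuel asked whether every noetherian unique factorization domain (UFD) is Cohen--Macaulay, and the answer is negative, also in characteristic zero \cite{Bertin,FK}.

For the additive group, Miyanishi \cite{Miyanishi} showed that the kernel of a nonzero locally nilpotent derivation in three variables is a polynomial ring. In four variables, Daigle and Freudenburg \cite{DF} found kernels which need arbitrarily many generators. Maubach \cite{Maubach} showed that the kernel of a triangular monomial derivation in four variables is a hypersurface ring. Freudenburg and Nagamine deduced the following from their classification of graded UFDs by trinomial data.

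\begin{theorem}\label{FN} {\rm (\cite{FN}, Corollary 7.3)}
Suppose that a nonzero locally nilpotent derivation of $k^{[4]}$ is homogeneous for an effective $\Z^2$-grading, and that its kernel $A$ has $A_0=k$. Then $A$ is isomorphic to $k^{[3]}$ or to a ring $k[x,y,u,v]/(x^a+y^b+u^cv^d)$.
\end{theorem}

These kernels are Gorenstein, but their singularities need not be rational. Our main result describes what happens with no grading, no group, and any number of variables.

\begin{theorem}\label{main}
Let $A$ be an affine factorially closed subalgebra of $k^{[n]}$ with $\dim A=3$, and let $X=\Spec(A)$.
\begin{itemize}
\item[{\bf (a)}] $A$ is Gorenstein. In particular, $A$ is Cohen--Macaulay.
\item[{\bf (b)}] The set $\Sigma$ of non-rational singularities of $X$ is a finite, possibly empty, disjoint union of irreducible curves. The normalization of each of these curves is a bijective morphism from $\A^1$.
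\end{itemize}
\end{theorem}

{\it Corollary\,\ref{invariants}} gives the resulting form of the Hochster--Roberts Theorem. The set $\Sigma$ can have any number of components, already for $\G_a$-actions on $\A^4$ ({\it Example\,\ref{lines}}). If the group has characters, a ring of invariants of dimension three can fail to be Cohen--Macaulay ({\it Example\,\ref{characters}}).

The proof rests on {\it Theorem\,\ref{model}}, which holds in every dimension. It shows that a partial resolution of $X$ has a projective completion, with mild singularities, on which the volume form of $X$ has no zeros. We construct this completion by a minimal model program, guided by the degree function which $A$ inherits from $k^{[n]}$. The graded ring of this degree function is not known to be affine, and {\it Section 3} provides an approximation which takes the place of finite generation. {\it Theorem\,\ref{main}} is proved in {\it Section 5}.

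In {\it Section 6}, an independent argument answers Samuel's question for a second class of rings.

\begin{theorem}\label{nonrigid}
An affine UFD of dimension three over $k$ which admits a nonzero locally nilpotent derivation is Gorenstein.
\end{theorem}

In \cite{FZ}, Flenner and Zaidenberg showed that an isolated Cohen--Macaulay singularity of a normal affine variety is rational when the variety carries enough affine rational curves, for example the orbits of a $\G_a$-action. This is the closest predecessor of our results, and the idea of extending local classes to a completion by a vanishing theorem is taken from their work. Here the Cohen--Macaulay property is a conclusion, and the singularities need not be isolated.

When $A$ is a graded subalgebra for a positive grading of $k^{[n]}$, part (a) of {\it Theorem\,\ref{main}} can be deduced from local duality and Kodaira vanishing for graded rings; see Huneke and Smith \cite{HS}. Kernels in four variables which contain a variable were shown to be affine by Bhatwadekar and Daigle \cite{BD}, and their structure was studied further by Bhatwadekar, Gupta and Lokhande \cite{BGL}.

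Note that $A$ is assumed to be affine throughout. We prove no finite generation theorem, and we do not classify the rings of {\it Theorem\,\ref{main}} up to isomorphism.

\medskip

\noindent{\bf Preliminaries.} We write $k^{[n]}$ for the polynomial ring in $n$ variables and ${\rm frac}(A)$ for the quotient field of a domain $A$. A $k$-algebra is {\bf affine} if it is finitely generated. For a divisor $T$ on a normal variety, sections of $\OO(T)$ are viewed as rational functions. A {\bf divisorial valuation} of a function field is the order of vanishing ${\rm ord}_E$ along a prime divisor $E$ on a normal model of that field. We follow \cite{Freudenburg} for locally nilpotent derivations, and \cite{KM} for Kawamata log terminal (klt) pairs and the minimal model program (MMP).

\section{Volume Forms and Birational Tools}

\subsection{Volume Forms}
A {\bf volume form} on a normal variety of dimension $d$ is a rational $d$-form with no zeros or poles on the smooth locus. A Cohen--Macaulay normal variety with a volume form is Gorenstein.

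\begin{definition}
A normal affine subalgebra $A\subseteq k^{[n]}$ of dimension $d\ge1$ is {\bf admissible} if $\Spec(A)$ has a volume form $\omega$ whose pullback to $\A^n$ is a regular $d$-form.
\end{definition}

The pullback is nonzero, since the characteristic is zero.

\begin{lemma}\label{closed}
Let $A$ be an affine factorially closed subalgebra of a UFD $B$.
\begin{itemize}
\item[{\bf (a)}] $A$ is a UFD, and each height one prime of $B$ contracts to a prime of height at most one in $A$.
\item[{\bf (b)}] If $B=k^{[n]}$ and $A\ne k$, then $A$ is admissible.
\end{itemize}
\end{lemma}

\begin{proof}
An irreducible $a\in A$ is irreducible in $B$, and $aB\cap A=aA$. So $a$ is prime in both rings, and $A$ is a UFD. If a height one prime $\mathfrak{p}$ of $B$ has $\mathfrak{p}\cap A\ne0$, then $\mathfrak{p}$ contains such an $a$. Hence $\mathfrak{p}=aB$ and $\mathfrak{p}\cap A=aA$. This proves part (a).

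For part (b), a volume form $\omega$ exists because $A$ is a UFD. By part (a), the generic point of each prime divisor of $\A^n$ maps to the smooth locus of $\Spec(A)$. So the pullback of $\omega$ is regular in codimension one, hence regular.
\end{proof}

We will prove {\it Theorem\,\ref{main}} for all admissible subalgebras of dimension three. The inclusion $A\subseteq k^{[n]}$ and the form $\omega$ are defined over a countable algebraically closed subfield of $k$. Admissibility and the conclusions of the theorem are unaffected by extension of algebraically closed fields. {\it We therefore assume that $k=\C$ until the end of Section 5.}

\subsection{Results from Birational Geometry}
The following known results are used.

\begin{theorem}\label{multiplier} {\rm (\cite{Lazarsfeld}, 11.1.8, 11.2.4 and 11.2.13)}
Let $W$ be a smooth projective variety of dimension $d$, let $G$ be a big divisor and $H$ a very ample divisor on $W$, and let $\JJ_m=\JJ(\|mG\|)$ be the asymptotic multiplier ideals. For all $j,m\ge1$:
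\begin{itemize}
\item[{\bf (a)}] The base ideal of $|jmG|$ is contained in $\JJ_m^{\,j}$.
\item[{\bf (b)}] $\OO_W(K_W+(d+1)H+mG)\otimes\JJ_m$ is globally generated.
\end{itemize}
\end{theorem}

\begin{theorem}\label{mmp} {\rm (\cite{BCHM}, Corollaries 1.4.2 and 3.9.2)}
Let $(Z,\Delta)$ be a $\Q$-factorial klt pair, projective over a quasi-projective variety $U$, with $\Delta$ big over $U$. A $(K_Z+\Delta)$-MMP over $U$ with scaling of an ample divisor exists and terminates. If $K_Z+\Delta$ is nef over $U$, then it is semiample over $U$.
\end{theorem}

\begin{theorem}\label{length} {\rm (\cite{Kawamata}, Theorem 1)}
Let $Z$ be a projective klt variety of dimension $d$, and let $\mu$ be the contraction of a $K_Z$-negative extremal ray. Each component of the exceptional locus of $\mu$ is covered by contracted curves $C$ with $-K_Z\cdot C\le 2d$.
\end{theorem}

Here the exceptional locus is all of $Z$ when $\mu$ is not birational.

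\begin{theorem}\label{vanishing} {\rm (\cite{KM}, 2.68, 5.10 and 5.22; \cite{Kollar}, 10.44)}
Let $\pi:Y\to X$ be a projective birational morphism of normal varieties of dimension $d$, where $Y$ is klt.
\begin{itemize}
\item[{\bf (a)}] $Y$ has rational singularities and is Cohen--Macaulay.
\item[{\bf (b)}] $R^i\pi_*\OO_Y(K_Y)=0$ for $i>0$. Dually, $H^i_F(Y,\OO_Y)=0$ for $i<d$ and every closed fiber $F$ of $\pi$.
\item[{\bf (c)}] If $X$ is Cohen--Macaulay, then $X$ has a rational singularity at $p$ if and only if $\pi_*\OO_Y(K_Y)$ and $\OO_X(K_X)$ agree at $p$.
\end{itemize}
\end{theorem}

\section{The Degree Function}
In this section and the next, $A\subseteq k^{[n]}$ is admissible of dimension $d$, $X=\Spec(A)$, and $\omega$ is a volume form on $X$ with regular pullback. Fix nonconstant generators $x_1,\dots,x_s$ of $A$, and let $\bar X$ be the normalization of the closure of $X$ in $\PP^s$.

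\subsection{Degree Modules as Linear Systems}
Let $\deg$ be the total degree on $k^{[n]}$. Then $-\deg$ is a divisorial valuation which is nontrivial on ${\rm frac}(A)$. Its restriction to ${\rm frac}(A)$ is therefore a positive multiple of a divisorial valuation $v_0$. Define:
\[
\delta=-v_0\,,\quad \FF_m=\{f\in A\,|\,\delta(f)\le m\}\,,\quad \gamma=\max_j\delta(x_j)
\]
A nonzero $f\in A$ has $\delta(f)\ge0$, with equality only when $f\in k$.

Choose a projective resolution $W_0\to\bar X$ on which $v_0={\rm ord}_{D_0}$ for a prime divisor $D_0$. Let $L_0$ be the pullback to $W_0$ of the hyperplane at infinity, and let $D$ be its support. Then $D$ is the complement of the preimage of $X$, and $D_0\subseteq D$. Let $K_0$ be the divisor of $\omega$ on $W_0$.

Given a divisorial valuation $v={\rm ord}_E$ of ${\rm frac}(A)$, let $v(\omega)$ be the order of $\omega$ along $E$. For a divisor or an ideal sheaf $T$ on $W_0$, let $v(T)$ be the order of its pullback along $E$. The {\bf log discrepancy} of $v$ over $W_0$ is:
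\[
a(v)=1+v(\omega)-v(K_0)
\]
Observe that $v(L_0)=\max\{0,-v(x_1),\dots,-v(x_s)\}$.

\begin{lemma}\label{infinity}
With this notation:
\begin{itemize}
\item[{\bf (a)}] $v_0(\omega)\le-1$.
\item[{\bf (b)}] There is an integer $b\ge1$ such that the divisor $G=D_0+b(D-D_0)$ satisfies $H^0(W_0,\OO(mG))=\FF_m$ for all $m\ge0$. This divisor is big.
\end{itemize}
\end{lemma}

\begin{proof}
The rational map $\PP^n\dashrightarrow W_0$ sends the generic point of the hyperplane at infinity to the generic point of $D_0$. If $v_0(\omega)\ge0$, then the pullback of $\omega$ is regular in codimension one on $\PP^n$. But $\PP^n$ has no nonzero regular $d$-form. This proves part (a).

For part (b), let $E\ne D_0$ be a component of $D$, and extend ${\rm ord}_E$ to a real valuation $w$ of ${\rm frac}(k^{[n]})$. If $c\ge0$ and $w\ge-c$ on the $n$ variables, then $w(f)\ge-c\deg f$ for every nonzero polynomial $f$. So for large $b$ we have ${\rm ord}_E(f)\ge-b\,\delta(f)$ for all such $E$ and all nonzero $f\in A$. This gives $\FF_m\subseteq H^0(W_0,\OO(mG))$. Conversely, a section of $\OO(mG)$ is regular on $X$ and has a pole of order at most $m$ along $D_0$. Finally, $G$ is big because $\FF_\gamma$ contains $1,x_1,\dots,x_s$.
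\end{proof}

\subsection{Approximation by One Degree Module}
For a divisorial valuation $v$ and a positive multiple $m$ of $\gamma$, define:
\[
\varphi_m(v)=\frac1m\max\{-v(f)\,|\,f\in\FF_m\,,\,f\ne0\}
\]
Since $1$ and each $x_j^{m/\gamma}$ belong to $\FF_m$, and since $G\le bL_0$, we have:
\begin{equation}\label{compare}
\gamma^{-1}v(L_0)\le\varphi_m(v)\le v(G)\le b\,v(L_0)
\end{equation}

The next result says that a single degree module almost controls the poles of all elements of $A$, provided the log discrepancy is bounded. Its proof adapts the proof of Fujita's approximation theorem given by Demailly, Ein and Lazarsfeld \cite{DEL}.

\begin{proposition}\label{approx}
Given $\kappa,\epsilon>0$, there is a positive multiple $m$ of $\gamma$ with the following property. If $v$ is a divisorial valuation with $a(v)\le\kappa\,v(G)$, then for all nonzero $f\in A$:
\[
-v(f)\le(1+\epsilon)\,\delta(f)\,\varphi_m(v)
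\]
\end{proposition}

\begin{proof}
Let $H$ be very ample on $W_0$. Since $G$ is big, there exist an integer $c\ge1$ and an effective divisor $T\sim cG-K_0-(d+1)H$. Choose $\lambda>0$ such that $(W_0,\lambda T)$ is klt. For $v$ as in the statement, (\ref{compare}) gives
\[
v(T)\le\lambda^{-1}a(v)\le C\varphi_m(v)
\]
where $C=\lambda^{-1}\kappa b\gamma$ depends on neither $v$ nor $m$.

Assume that $m>c$ and set $\JJ=\JJ_{m-c}$. By {\it Theorem\,\ref{multiplier}(b)}, the subsheaf $\OO(mG-T)\otimes\JJ$ of $\OO(mG)$ is globally generated. So some $g\in\FF_m$ has $v(g)+m\,v(G)=v(T)+v(\JJ)$. Therefore:
\[
m\,v(G)-v(\JJ)\le m\varphi_m(v)+v(T)\le(m+C)\varphi_m(v)
\]
The assertion is trivial for $f\in k$, so let $j=\delta(f)\ge1$. Then $f^{m-c}$ is a section of $\OO(j(m-c)G)$, and {\it Theorem\,\ref{multiplier}(a)} gives:
\[
(m-c)\bigl(v(f)+j\,v(G)\bigr)\ge j\,v(\JJ)
\]
Combining these two inequalities, we obtain:
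\[
-v(f)\le\frac{j}{m-c}\bigl((m-c)v(G)-v(\JJ)\bigr)\le\frac{m+C}{m-c}\,j\,\varphi_m(v)
\]
Any sufficiently large multiple $m$ of $\gamma$ has the required property.
\end{proof}

\section{Completions on which the Volume Form has No Zeros}
For a normal model $Z$ of ${\rm frac}(A)$, the symbol $K_Z$ now denotes the divisor of $\omega$ on $Z$.

\begin{theorem}\label{model}
Let $A$ be admissible, of any dimension. There exist a projective $\Q$-factorial klt variety $Z$, an open set $Y\subset Z$ and a projective birational morphism $\pi:Y\to X$ such that $-K_Z$ is effective and its support contains $Z\setminus Y$.
\end{theorem}

\begin{proof}
Set $N=2d\gamma+1$. Let $m$ be given by {\it Proposition\,\ref{approx}} for $\kappa=N+1$ and $\epsilon=1/N$, and write $\varphi=\varphi_m$. It is important that $N$ is chosen before $m$. On any normal projective model $Z$, define the effective $\Q$-divisor
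\[
\Lambda_Z=N\sum_E\varphi({\rm ord}_E)\,E
\]
where $E$ runs over the prime divisors of $Z$.

Let $W\to W_0$ be a log resolution of the base ideal of $|mG|$. The vector space $\FF_m$ defines a birational morphism from $W$ onto a projective variety $X_m$. The hyperplane section of $X_m$ given by $1\in\FF_m$ has complement $X$, and $\Lambda_W$ is $N/m$ times its pullback. So $\Lambda_W$ is big and semiample, and there is an effective $\Delta\sim_\Q\Lambda_W$ such that $(W,\Delta)$ is klt. The rest of the proof has three steps.

\medskip
\noindent{\it Step 1: Construction of $Y$.}
Run a $(K_W+\Delta)$-MMP over $X_m$, as in {\it Theorem\,\ref{mmp}}. It ends with a model $Z_1$ on which $K_{Z_1}+\Lambda_{Z_1}$ is nef over $X_m$. Let $Y\subset Z_1$ be the preimage of $X$, with its morphism $\pi:Y\to X$. Then $Y$ is the complement of the support of $\Lambda_{Z_1}$, so $K_Y$ is $\pi$-nef. In addition, $K_Y$ is $\pi$-exceptional, because $K_X=0$. The Negativity Lemma (\cite{KM}, Lemma 3.39) implies $K_Y\le0$.

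\medskip
\noindent{\it Step 2: The absolute MMP does not change $Y$.}
Starting from $Z_1$ and the image of $\Delta$, run an MMP $Z_1\dashrightarrow Z_2\dashrightarrow\cdots$ over $k$, as in {\it Theorem\,\ref{mmp}}. Each $Z_i$ is $\Q$-factorial and klt. Write $K_i=K_{Z_i}$ and $\Lambda_i=\Lambda_{Z_i}$. We show by induction that $Z_i\setminus{\rm Supp}(\Lambda_i)=Y$, and that every contraction is birational.

Let $\mu$ be the contraction of a $(K_i+\Lambda_i)$-negative extremal ray $R$ of $Z_i$, and suppose that its exceptional locus meets $Y$. A contracted curve which meets $Y$ has nonnegative degree on $\Lambda_i$. Hence $K_i\cdot R<0$. By {\it Theorem\,\ref{length}}, there is a contracted curve $C$ which meets $Y$ and satisfies $-K_i\cdot C\le2d$. In particular:
\[
\Lambda_i\cdot C<2d
\]
If $\pi(C\cap Y)$ is a point, then $C\subset Y$ because $\pi$ is proper. Then $K_i\cdot C\ge0$ by Step 1, a contradiction. So some $x_j$ is nonconstant on $C$, and has a pole on the normalization of $C$. By (\ref{compare}), the $\Q$-Cartier divisor $\Gamma=(\gamma/N)\Lambda_i$ satisfies $\Gamma\ge0$ and $\Gamma+\dv(x_j)\ge0$. Neither divisor contains $C$. The pullback of $\Gamma$ to the normalization of $C$ is therefore at least the divisor of poles of $x_j$, and $\Gamma\cdot C\ge1$. This gives $\Lambda_i\cdot C\ge N/\gamma>2d$, again a contradiction.

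So the exceptional locus of $\mu$ does not meet $Y$. It follows that $\mu$ is birational and that $Y$ is an open subset of $Y'=Z_{i+1}\setminus{\rm Supp}(\Lambda_{i+1})$. By (\ref{compare}), the $x_j$ are regular on $Y'$, so $\pi$ extends to a morphism $Y'\to X$. Since $Y$ is proper over $X$, it is closed in $Y'$. Hence $Y'=Y$, which completes the induction.

The program therefore ends with a model $Z$ such that $K_Z+\Lambda_Z$ is semiample and $Z\setminus Y={\rm Supp}(\Lambda_Z)$.

\medskip
\noindent{\it Step 3: $\omega$ has a pole along each component of $Z\setminus Y$.}
Let $E$ be such a component and let $v={\rm ord}_E$. Then $\varphi(v)>0$. For a sufficiently divisible $r\ge1$, choose a section $f$ of $\OO(r(K_Z+\Lambda_Z))$ which does not vanish along $E$. This means:
\begin{equation}\label{tight}
-v(f)=r\bigl(v(\omega)+N\varphi(v)\bigr)
\end{equation}
The steps of an MMP preserve sections, so $f$ is also a section of $\OO(r(K_W+\Lambda_W))$. Pushing forward to $W_0$, and using $\Lambda_{W_0}\le NG$, we get:
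\[
\dv(f)+r(K_0+NG)\ge0\quad\text{on }W_0
\]
This inequality has three consequences.
\begin{enumerate}
\item $f$ has no pole along a prime divisor of $X$, so $f\in A$.
\item $\delta(f)\le r(v_0(\omega)+N)\le r(N-1)$, by {\it Lemma\,\ref{infinity}(a)}.
\item $-v(f)\le r(v(K_0)+Nv(G))$.
\end{enumerate}
The third, together with (\ref{tight}), gives $a(v)\le1+Nv(G)$. The integer $v(G)$ is positive by (\ref{compare}), so $a(v)\le\kappa\,v(G)$. We may thus apply {\it Proposition\,\ref{approx}} to $v$ and $f$:
\[
v(\omega)+N\varphi(v)=-\frac{v(f)}{r}\le\Bigl(1+\frac1N\Bigr)(N-1)\varphi(v)<N\varphi(v)
\]
Hence $v(\omega)<0$. Together with Step 1, this proves the theorem.
\end{proof}

\section{Admissible Subalgebras of Dimension Three}
In this section, $A$ is admissible of dimension three, and $Z$, $Y$, $\pi$ are given by {\it Theorem\,\ref{model}}. Since $K_Z\le0$, the dualizing sheaf $\II=\OO_Z(K_Z)$ is an ideal of $\OO_Z$. Define the ideal $J=\pi_*(\II|_Y)$ of $\OO_X$. It is trivial wherever $\pi$ is an isomorphism, so the support of $\OO_X/J$ has dimension at most one.

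By {\it Lemma\,\ref{closed}}, the two theorems of this section imply {\it Theorem\,\ref{main}}.

\begin{lemma}\label{cohomology}
The groups $H^1(Z,\OO_Z)$, $H^1(Z,\II)$, $H^2(Z,\II)$ and $H^1(Y,\II)$ are zero.
\end{lemma}

\begin{proof}
A resolution of $Z$ is unirational, so it has no nonzero regular forms of positive degree. Since $Z$ has rational singularities, Hodge symmetry gives $H^i(Z,\OO_Z)=0$ for $i>0$. Serre duality then gives $H^i(Z,\II)=0$ for $i<3$. The last group vanishes by {\it Theorem\,\ref{vanishing}(b)}, because $X$ is affine.
\end{proof}

\subsection{The Gorenstein Property}

\begin{theorem}\label{gorenstein}
$A$ is Gorenstein.
\end{theorem}

\begin{proof}
Since $X$ is normal and has a volume form, it suffices to show that $H^2_p(\OO_X)=0$ for each closed point $p$. Let $F=\pi^{-1}(p)$, and set:
\[
X^\circ=X\setminus\{p\}\,,\quad Y^\circ=Y\setminus F\,,\quad Z^\circ=Z\setminus F
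\]
Note that $F$ is closed in $Z$. Since $X$ is affine, $H^2_p(\mathcal{M})=H^1(X^\circ,\mathcal{M})$ for every coherent sheaf $\mathcal{M}$ on $X$. Consider the commutative diagram:
\[
\begin{array}{ccccc}
H^1(X^\circ,J)&\longrightarrow&H^1(Y^\circ,\II)&\stackrel{\rho}{\longleftarrow}&H^1(Z^\circ,\II)\\[3pt]
\big\downarrow{\scriptstyle\alpha}&&\big\downarrow{\scriptstyle\beta}&&\big\downarrow\\[3pt]
H^1(X^\circ,\OO_X)&\stackrel{\iota}{\longrightarrow}&H^1(Y^\circ,\OO_Y)&\longleftarrow&H^1(Z^\circ,\OO_Z)
\end{array}
\]
It has the following properties.
\begin{enumerate}
\item $\alpha$ is surjective. Indeed, $H^2_p(\OO_X/J)=0$ for reasons of dimension.
\item $\iota$ is injective, by the Leray spectral sequence and $\pi_*\OO_Y=\OO_X$.
\item $\rho$ is surjective. Its source and target both map to $H^2_F(\II)$, compatibly with $\rho$. The first map is surjective because $H^2(Z,\II)=0$, and the second is injective because $H^1(Y,\II)=0$.
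\item $H^1(Z^\circ,\OO_Z)=0$. This group lies in an exact sequence between $H^1(Z,\OO_Z)$ and $H^2_F(Y,\OO_Y)$, which vanish by {\it Lemma\,\ref{cohomology}} and {\it Theorem\,\ref{vanishing}(b)}.
\end{enumerate}
By (3) and (4), $\beta=0$. Therefore $\iota\alpha=0$, and (1) and (2) give $H^1(X^\circ,\OO_X)=0$.
\end{proof}

\subsection{The Non-Rational Locus}
The next argument is modeled on the connectedness principle of Koll\'ar and Shokurov; see \cite{KM}, Theorem 5.48.

\begin{theorem}\label{locus}
The set $\Sigma$ of non-rational singularities of $X$ has no isolated point. Its normalization is a disjoint union of affine lines and maps bijectively onto $\Sigma$.
\end{theorem}

\begin{proof}
Let $\Theta\subset Z$ be the closed subscheme defined by $\II$, and let $\Theta_Y=\Theta\cap Y$. By {\it Theorem\,\ref{vanishing}(b)} we have $\pi_*\OO_{\Theta_Y}=\OO_X/J$. By {\it Theorem\,\ref{gorenstein}} and {\it Theorem\,\ref{vanishing}(c)}, the support of this sheaf is $\Sigma$. So $\dim\Sigma\le1$, and $\Theta_Y\to\Sigma$ is proper and surjective with connected fibers.

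We claim that $\partial=Z\setminus Y$ is connected. Let $Z'$ be a smooth projective variety with birational morphisms to $Z$ and $\bar X$. The preimage of $Y$ in $Z'$ is open in the preimage of $X$ and proper over $X$, so the two preimages are equal. Hence $\partial$ is the image of the preimage of $\bar X\setminus X$. The set $\bar X\setminus X$ is connected, being the support of an ample divisor, and $Z'\to\bar X$ has connected fibers. This proves the claim.

{\it Lemma\,\ref{cohomology}} gives $H^0(\Theta,\OO_\Theta)=\C$ and $H^1(\Theta,\OO_\Theta)=0$. So $\Theta$ is connected, and the exponential sequence shows that $H^1(\Theta,\Z)=0$. By {\it Theorem\,\ref{model}}, $\partial\subseteq\Theta$, and we have an exact sequence:
\[
0\to H^0_c(\Theta_Y,\Z)\to H^0(\Theta,\Z)\to H^0(\partial,\Z)\to H^1_c(\Theta_Y,\Z)\to H^1(\Theta,\Z)
\]
It follows that $H^i_c(\Theta_Y,\Z)=0$ for $i=0,1$. The Leray spectral sequence for $\Theta_Y\to\Sigma$ now gives:
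\[
H^0_c(\Sigma,\Z)=H^1_c(\Sigma,\Z)=0
\]

The vanishing of $H^0_c$ excludes isolated points. Let $\nu:\tilde\Sigma\to\Sigma$ be the normalization. The sheaf $\mathcal{Q}=\nu_*\Z/\Z$ has finite support and $H^0_c(\tilde\Sigma,\Z)=0$, so the sequence
\[
0\to H^0(\Sigma,\mathcal{Q})\to H^1_c(\Sigma,\Z)\to H^1_c(\tilde\Sigma,\Z)\to0
\]
is exact. Therefore $\mathcal{Q}=0$, which means that $\nu$ is bijective. In addition, each component of $\tilde\Sigma$ is a smooth affine curve with first Betti number zero, hence is isomorphic to $\A^1$.
\end{proof}

\section{Factorial Threefolds with a $\G_a$-Action}
The proof of {\it Theorem\,\ref{nonrigid}} extends functions from a surface by interpolation along the orbits. The following lemma shows that the interpolation has no poles in codimension one.

\begin{lemma}\label{interpolation}
Let $S$ be a discrete valuation ring containing $\Q$, with quotient field $K$. Let $U$ be a normal integral affine scheme of finite type over $S$ with generic fiber $\A^1_K$, and let $V\subset U$ be an effective Cartier divisor which is finite over $S$. Given a section $\tau$ of $\OO_V(V)$, let $\psi$ be the unique section of $\OO(V_K)$ on $\PP^1_K$ which vanishes at infinity and restricts to $\tau$ on $V_K$. Then $\psi$ is a section of $\OO_U(V)$, and $\psi|_V=\tau$.
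\end{lemma}

\begin{proof}
Existence and uniqueness of $\psi$ follow from $H^0(\PP^1_K,\OO(-1))=H^1(\PP^1_K,\OO(-1))=0$. Embed $U$ as a dense open subset of a normal projective $S$-scheme $P$. Then $P$ is dominated by a scheme $P'$ obtained from $\PP^1_S$ by blowing up closed points. Since $H^1(P,\OO_P)$ injects into $H^1(P',\OO_{P'})$, it is zero.

Let $\sigma\subset P$ be the closure of the point at infinity, with ideal $\II_\sigma$. Then $\sigma$ is a section of $P\to\Spec(S)$ which does not meet $U$. The map $H^0(P,\OO_P)\to H^0(\sigma,\OO_\sigma)$ is surjective, so $H^1(P,\II_\sigma)=0$. Since $V$ is finite over $S$, it is closed in $P$, and we have an exact sequence:
\[
0\to\II_\sigma\to\II_\sigma(V)\to\OO_V(V)\to0
\]
So $\tau$ lifts to a section of $\II_\sigma(V)$ on $P$. By uniqueness, this section is $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem\,\ref{nonrigid}]
Let $A$ be the given UFD and let $R$ be the kernel of a nonzero locally nilpotent derivation of $A$. Then $R$ is factorially closed in $A$, the ring ${\rm frac}(R)\otimes_RA$ is a polynomial ring in one variable over ${\rm frac}(R)$, and $R$ is affine of dimension two by Zariski's Finiteness Theorem; see \cite{Freudenburg}. By {\it Lemma\,\ref{closed}(a)}, $R$ is a UFD and the closed fibers of $\Spec(A)\to\Spec(R)$ have dimension at most one.

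Let $\mathfrak{p}$ be a maximal ideal of $A$, and let $\mathfrak{m}=\mathfrak{p}\cap R$. Since $\Spec(A)$ has a volume form, it suffices to show that $A_{\mathfrak{p}}$ has depth three. Choose a nonzero $f\in\mathfrak{p}$ such that $\mathfrak{p}$ is an isolated point of $\Spec(A/(\mathfrak{m}A+fA))$.

Let $R'$ be the henselization of $R_{\mathfrak{m}}$ and set $X'=\Spec(R'\otimes_RA)$. This scheme is normal and integral, its generic fiber over $R'$ is an affine line, and its closed fiber has codimension at least two. Let $p\in X'$ be the point given by $\mathfrak{p}$. The rings $\OO_{X',p}$ and $A_{\mathfrak{p}}$ have the same completion. Since $R'$ is henselian, the scheme
\[
V=\Spec(\OO_{X',p}/(f))
\]
is finite over $R'$, and it is open and closed in the zero scheme of $f$. So $V$ is a Cartier divisor of $X'$, and it meets the closed fiber only at $p$.

Let $\tau$ be a section of $\OO_V(V)$ on $V\setminus\{p\}$. Define the rational function $\psi$ on the generic fiber as in {\it Lemma\,\ref{interpolation}}, and apply that lemma over $R'_{\mathfrak{q}}$ for each height one prime $\mathfrak{q}$ of $R'$. It shows that, away from the closed fiber, $\psi$ is a section of $\OO_{X'}(V)$ which restricts to $\tau$. By normality, $\psi$ is a section of $\OO_{X'}(V)$ on all of $X'$. So $\tau$ extends to $V$.

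Since $\OO_V(V)\cong\OO_V$, we conclude that $H^1_p(\OO_V)=0$. Normality of $X'$ also gives $H^0_p(\OO_V)=0$. Therefore $\OO_{X',p}/(f)$ has depth two, and $A_{\mathfrak{p}}$ has depth three.
\end{proof}

\section{Application: Rings of Invariants}

\begin{corollary}\label{invariants}
Let a linear algebraic group $G$ act algebraically on $\A^n$, and assume that its identity component $G^\circ$ has no nontrivial characters. If $A=(k^{[n]})^G$ is affine of dimension three, then $A$ is Cohen--Macaulay. If, in addition, $G$ is connected, then $A$ satisfies both conclusions of {\it Theorem\,\ref{main}}.
\end{corollary}

\begin{proof}
The prime factors of a $G^\circ$-invariant are semi-invariants of $G^\circ$, hence invariants. So $A'=(k^{[n]})^{G^\circ}$ is factorially closed. It is the integral closure of $A$ in a finite extension of ${\rm frac}(A)$, so it is affine of dimension three, and {\it Theorem\,\ref{main}} applies to it. Averaging over $G/G^\circ$ shows that $A$ is a direct summand of the finite Cohen--Macaulay $A$-module $A'$.
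\end{proof}

\begin{corollary}\label{four}
Let $D$ be a nonzero locally nilpotent derivation of $k^{[4]}$. If $\ker D$ is affine, then it is Gorenstein, and its non-rational singularities are as described in {\it Theorem\,\ref{main}(b)}.
\end{corollary}

\begin{proof}
The kernel is factorially closed of transcendence degree three.
\end{proof}

Part (b) of {\it Theorem\,\ref{main}} restricts the exponents in {\it Theorem\,\ref{FN}}. For these rings, it reduces to an inequality of ABC type.

\begin{corollary}
If $k[x,y,u,v]/(x^a+y^b+u^cv^d)$, where $a,b,c,d\ge1$, is isomorphic to a factorially closed subalgebra of a polynomial ring, then:
\[
\frac1a+\frac1b+\frac1{\min(c,d)}>1
\]
\end{corollary}

\begin{proof}
Along the line $x=y=u=0$, away from the origin, the threefold is \'etale locally the product of a line with the surface $x^a+y^b+u^c=0$. This surface has a non-rational singularity when $a^{-1}+b^{-1}+c^{-1}\le1$. The same holds with $v,d$ in place of $u,c$. If the stated inequality fails, then $\Sigma$ contains two distinct lines through the origin, which contradicts {\it Theorem\,\ref{main}(b)}.
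\end{proof}

The first example shows that $\Sigma$ can have any number of components. Derivations of this shape appear in \cite{DF,Maubach}.

\begin{example}\label{lines}
Let $a,b\ge2$ be relatively prime and let $q\in k[t]$ be nonzero. On $B=k[t,s,u,v]=k^{[4]}$, define:
\[
D=q\frac{\partial}{\partial s}-bs^{b-1}\frac{\partial}{\partial u}-as^{a-1}\frac{\partial}{\partial v}
\]
The kernel contains $t$, $x=s^b+qu$, $y=s^a+qv$ and $z=(x^a-y^b)/q$. These generate a ring
\[
A\cong k[t,x,y,z]/(qz-x^a+y^b)
\]
which agrees with $\ker D$ after $q$ is inverted. Let $c$ be a root of $q$. Modulo $t-c$, the elements $x,y,z$ become $s^b$, $s^a$ and $as^{b(a-1)}u-bs^{a(b-1)}v$. So $A/(t-c)A\to B/(t-c)B$ is injective for each root $c$, and $A=\ker D$.

Suppose that every root of $q$ has multiplicity at least six. Then $\Sigma$ is the union of the lines $t-c=x=y=0$, one for each root $c$.
\end{example}

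The second example shows that the hypothesis on characters in {\it Corollary\,\ref{invariants}} cannot be removed.

\begin{example}\label{characters}
In {\it Example\,\ref{lines}}, take $(a,b)=(2,3)$ and $q=t^{13}$, and adjoin a variable $w$ with $Dw=0$. The grading $\deg(t,s,u,v,w)=(1,2,-7,-9,-1)$ makes $D$ homogeneous, so we obtain an action of $\G_a\rtimes\G_m$ on $\A^5$. Its ring of invariants is the degree zero part $R_0$ of $R=S/(h)$, where:
\[
S=k[t,x,y,z,w]\,,\quad h=t^{13}z-x^2+y^3\,,\quad\deg(t,x,y,z,w)=(1,6,4,-1,-1)
\]
This ring of invariants is affine of dimension three.

Let $I_+=(t,x,y)$ and $I_-=(z,w)$, and let $\mathfrak{m}=R_0\cap(I_++I_-)R$. The ideals $\mathfrak{m}R$ and $I_+R\cap I_-R$ have the same radical. Since $R$ is Cohen--Macaulay of dimension four, the Mayer--Vietoris sequence embeds $H^2_{I_+}(R)$ in $H^2_{\mathfrak{m}R}(R)$. Now $H^2_{I_+}(R)$ is the kernel of
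\[
h:H^3_{I_+}(S)(-12)\to H^3_{I_+}(S)
\]
and this kernel contains the nonzero class $w/(txy)$, whose degree after the shift is zero. Therefore $H^2_{\mathfrak{m}}(R_0)\ne0$, and $R_0$ is not Cohen--Macaulay.
\end{example}

{\it Theorem\,\ref{model}} holds in all dimensions, but the proof of {\it Theorem\,\ref{gorenstein}} uses dimension three in an essential way. We do not know the answer to the following.

\begin{question}
Is every affine kernel of a locally nilpotent derivation of $k^{[5]}$ Cohen--Macaulay?
\end{question}

\end{document}
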